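\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\WF}{\mathcal{WF}}
\newcommand{\Var}{\mathcal{V}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Exceptional collections of Lagrangian discs]{Exceptional collections of Lagrangian discs for an arbitrary isolated singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bae, Cho, Choa and Jeong lifted the variation operator of an isolated hypersurface singularity to the wrapped Fukaya category of the Milnor fiber.
For plane curves with an A'Campo divide of depth zero, they found an exceptional collection of arcs whose variations form a distinguished collection of vanishing cycles.
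We prove that every isolated hypersurface singularity in two or more variables has such an exceptional collection, consisting of disjoint Lagrangian discs.
The main ingredient is a distinguished collection of vanishing cycles with geometrically dual discs, which we construct from the polar curve.
We also show that the distinguished collection cannot in general be prescribed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to obtain a distinguished collection of vanishing cycles of an arbitrary isolated singularity by applying the symplectic variation operator to an exceptional collection of Lagrangian discs.

Let $f:(\C^n,0)\to(\C,0)$, $n\ge 2$, have an isolated critical point with Milnor number $\mu$. Write $M$ for its Milnor fiber and $\rho$ for its monodromy. The classical variation operator
\[
\mathrm{var}:H_{n-1}(M,\partial M)\to H_{n-1}(M),\qquad l\mapsto \rho_*(l)-l,
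\]
is an isomorphism \cite{AGV}. So every vanishing cycle is, in homology, the variation of a relative cycle.

Bae, Cho, Choa and Jeong \cite{BCCJ} lifted this operator to the wrapped Fukaya category $\WF(M)$, with coefficients in a field $\Bbbk$. From a class $\Gamma\in SH^0(\rho^{-1})$ they obtain a morphism $L\to\rho(L)$ for every object $L$, and the \emph{variation} $\Var(L)$ is its cone. They also define the \emph{monodromy Lagrangian Floer cohomology} $HF^*_\rho(L_1,L_2)$, which is finite dimensional and categorifies the Seifert form. The following notions are theirs. The symbol $\bullet$ denotes the intersection number.

\begin{defn}[{\cite[Definitions 6.1 and 6.4]{BCCJ}}]\label{defn:exc}
An ordered family of Lagrangians $(K_1,\dots,K_\mu)$ is \emph{exceptional} if $HF^*_\rho(K_i,K_i)$ is $\Bbbk$ in degree zero and $HF^*_\rho(K_i,K_j)=0$ for $i>j$.
It is \emph{adapted} to a distinguished collection of vanishing cycles $(V_1,\dots,V_\mu)$ if $K_j\cap V_i=\emptyset$ for $j<i$, $K_j$ meets $V_j$ positively in a single point, and
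$K_j\bullet V_i=-(-1)^{n(n-1)/2}\,V_j\bullet V_i$ for $j>i$.
\end{defn}

They asked whether a distinguished collection of vanishing cycles comes from an exceptional collection under $\Var$. They answered this for $n=2$, when $f$ has an A'Campo divide of depth zero and the vanishing cycles are those of the divide \cite[Theorem 1.14]{BCCJ}. Our main result needs no assumption on the singularity or on the dimension.

\begin{thm}[See Section \ref{subsec:proof}]\label{thm:main}
Let $f:(\C^n,0)\to(\C,0)$, $n\geq 2$, be an isolated hypersurface singularity. There are a distinguished collection of vanishing cycles $(V_1,\dots,V_\mu)$ and pairwise disjoint Lagrangian discs $K_1,\dots,K_\mu\subset M$ with Legendrian boundary such that the following hold for suitable gradings and spin structures.
\begin{enumerate}
\item $\Var(K_i)\simeq V_i[1]$ in $\WF(M)$.
\item The collection $(K_1,\dots,K_\mu)$ is exceptional, and
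\[
HF^*_\rho(K_i,K_j)\cong
\begin{cases}
0&(i>j),\\
\Bbbk[0]&(i=j),\\
HF^*(V_i,V_j)&(i<j).
\end{cases}
\]
\item For suitable orientations, $(K_1,\dots,K_\mu)$ is adapted to $(V_1,\dots,V_\mu)$.
\end{enumerate}
\end{thm}

The groups in (2) are the morphism spaces between the $V_i$ in the Fukaya--Seidel category of $f$. The theorem rests on a geometric statement that involves no Floer theory.

\begin{thm}[See Section \ref{subsec:dual}]\label{thm:dual}
For every $f$ as above, there are a distinguished collection of vanishing cycles $(S_1,\dots,S_\mu)$ and pairwise disjoint Lagrangian discs $L_1,\dots,L_\mu\subset M$ with Legendrian boundary such that $S_k$ meets $L_k$ transversely in one point and $S_k\cap L_l=\emptyset$ for $k\neq l$.
\end{thm}

In Sections \ref{sec:polar} and \ref{sec:discs}, we prove Theorem \ref{thm:dual} using the Morsification $f-\e z$, where $z$ is a generic linear function. On the fiber $\{f=\e z\}$, the function $z$ has the critical value $0$ and exactly $\mu$ others. We show that suitable vanishing cycles correspond to a star of arcs joining $0$ to these $\mu$ points. The discs $L_l$ are the thimbles of $z$ over rays leaving the tips of the star. The main difficulty is that branches of the discriminant may agree to high order, so that several arms of the star are almost parallel.

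In Section \ref{sec:var}, we compute the variation of a disc on which $\rho$ acts as a single Dehn twist. In Section \ref{sec:exc}, we deduce Theorem \ref{thm:main}. The discs $K_i$ are the $L_l$ in reverse order, and $(V_i)$ is the distinguished collection dual to $(S_k)$.

Theorem \ref{thm:main} produces its own distinguished collection. This freedom is necessary, even for the collections considered in \cite{BCCJ}.

\begin{prop}[See Proposition \ref{prop:divide} and Example \ref{ex:W12}]
For the Chebyshev divide of $y^5-x^4$, there is no exceptional collection of arcs $(K_i)$ with $\Var(K_i)\simeq V_i[1]$, where $(V_i)$ is A'Campo's distinguished collection.
\end{prop}

\subsection{Relation to earlier works}
Apart from \cite{BCCJ}, the closest work is that of Bae, Cho, Choa, Jeong and Portilla Cuadrado \cite{BCCJP} on plane curves. They treat divides of any depth, using disjoint unions of arcs in place of connected Lagrangians and a topological notion of exceptional collection. They also record the conjecture that the Fukaya--Seidel category embeds in a category with morphism spaces $HF^*_\rho$. Theorem \ref{thm:main}(2) gives the graded vector spaces that this conjecture predicts, in all dimensions. We do not address products or the $\AI$-structure\footnote{That is, the structure proposed in \cite[Conjecture 1.16]{BCCJ}.}.

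The use of the polar curve and of the perturbation $f-\e z$ is classical. Gabrielov \cite{Gab} computed intersection matrices in this way, and L\^e and Perron \cite{LP} obtained handle decompositions of Milnor fibers. The passage from colliding critical values to Lagrangian spheres follows Seidel's theory of matching cycles \cite[Section 16]{S08}. For chain type polynomials, Varolgunes observed that radial vanishing paths lead to radial matching paths and to the dual basis \cite[Remark 3.8]{Va}. For $n=2$, the configuration in Theorem \ref{thm:dual} is that of the cores and cocores of a Hopf-plumbed basket, a structure which Rudolph found on fiber surfaces of homogeneous braids \cite{Ru}. What we add is a Lagrangian construction for all isolated singularities in which the spheres form a distinguished collection of a Morsification.

\subsection{Conventions}
We do not distinguish $M$ from its completion. Lagrangians are exact and cylindrical at infinity, and isotopies are exact. The Milnor fiber and its vanishing cycles are independent of choices up to exact symplectomorphism and isotopy \cite[Section 2]{Ke}. The radius zero model used in \cite{BCCJ} is graded isotopic to the usual one \cite{BP}, \cite[Sections 3.2 and 3.5]{BCCJ}. Distinguished collections are ordered so that $\rho$ is isotopic, with compact support, to the product of Dehn twists $\tau_{V_1}\cdots\tau_{V_\mu}$; see \cite{S03}. Statement numbers in \cite{BCCJ} refer to its revised arXiv version.

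\section{The polar curve and a star of arcs}\label{sec:polar}

This section concerns only curves in $\C^2$ and arcs in a disc. Its result is Proposition \ref{prop:rays}.

\subsection{Choice of a linear function}
The following facts about polar curves are standard. We include a proof of the form that we need.

\begin{lemma}\label{lem:generic}
There are unitary coordinates $p=(x,z)\in\C^{n-1}\times\C$ such that, for all small complex $\e\ne0$, the function $f-\e z$ has $\mu$ nondegenerate critical points near the origin, with distinct nonzero critical values. In such coordinates $P=\{\partial_xf=0\}$ is a curve. Near the origin, the map $(z,f)$ is injective on $P$, and $z$, $f$ and $\det\partial_x^2f$ do not vanish on $P\setminus\{0\}$.
\end{lemma}

\begin{proof}
For a small linear function $\xi$, let $p_1(\xi),\dots,p_\mu(\xi)$ be the critical points of $f-\xi$, counted with multiplicity, and let $c_k(\xi)$ be the critical values. The function
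\[
\Theta(\xi)=\prod_k c_k\,\det\mathrm{Hess}f(p_k)\cdot\prod_{k\ne l}(c_k-c_l)
\]
is holomorphic near $\xi=0$. For generic $\xi$ the points $p_k$ are distinct, nonzero and nondegenerate, and $dc_k=-\langle d\xi,p_k\rangle$. Hence $\Theta\not\equiv0$. Choose $z$ of unit norm with $\Theta(\e z)\not\equiv0$. This proves the first assertion.

The set $P$ consists of the critical points of the functions $f-\e z$. Away from the origin it is therefore cut out transversely, and $\e=\partial_zf$ is a local coordinate on it. The function $c=f-\e z$ on $P$ vanishes only at the origin and satisfies $dc=-z\,d\e$. So $z$ is not identically zero on any branch. Thus $z$ is nonzero and is a local coordinate on $P\setminus\{0\}$ near the origin. The latter means that $\det\partial_x^2f\ne0$.

On a local sheet of $P$ over the $z$-line, $t(z)=f|_P$ has derivative $t'=\partial_zf\neq0$, so $t\not\equiv0$. If two sheets had the same function $t$, they would give two critical points of $f-\e z$ with the same value, for $\e=t'(z)$. This is excluded, and injectivity follows.
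\end{proof}

Let $\Delta\subset\C^2_{(z,t)}$ be the image of $P$ under $(z,f)$. Over a small sector in the $z$-plane, $\Delta$ is a union of graphs of convergent Puiseux series
\[
t_j(z)=a_jz^{\alpha_j}+\cdots,\qquad a_j\neq0,
\]
which we call its \emph{sheets}. We have $\alpha_j>1$ because $t_j'=\partial_zf$ tends to zero.

\subsection{Ray systems}\label{subsec:rays}
We study $\Delta$ together with a family of rotated copies. Call two branches \emph{equivalent} if they have the same exponent $\alpha$ and the same modulus $|a|$ of the leading coefficient. Given an angle $\varphi_g$ for each equivalence class $g$, let $\Delta^\varphi$ be obtained by multiplying $t$ by $e^{i\varphi_g}$ on the branches in the class $g$. Thus $\Delta^0=\Delta$.

Inequivalent sheets have different absolute values near $z=0$. So we can fix $\eta>0$ such that, for every $\varphi$, the sheets of $\Delta^\varphi$ are pairwise distinct, nonzero and have nonzero derivative at each point with $0<|z|\le\eta$. Put $D=\{|z|<\eta\}$. Next fix $\delta>0$ such that $|t|>2\delta$ on the part of $\Delta$ over $\eta/2\le|z|\le\eta$. Finally let $\e>0$ be sufficiently small, and consider the function
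\[
u=t-\e z\quad\text{on }\Delta^\varphi\setminus\{0\}.
\]

For all $\varphi$, it has $\mu$ nondegenerate critical points with distinct nonzero critical values $c_1,\dots,c_\mu$. Within one class, this is Lemma \ref{lem:generic} for the parameter $e^{-i\varphi_g}\e$. Critical values from different classes are distinct because their absolute values are asymptotic to
\[
(1-1/\alpha)\,(\alpha|a|)^{-1/(\alpha-1)}\,\e^{\alpha/(\alpha-1)}.
\]

For $|c|\le\delta$, put
\[
Z(c)=\{z\in D:(z,\e z+c)\in\Delta^\varphi\}\subset\{|z|<\eta/2\}.
\]
For $c\notin\{0,c_1,\dots,c_\mu\}$, this is a smoothly varying configuration of points. It degenerates in two ways.
\begin{itemize}
\item As $c\to0$, some points tend to $0$, and the others tend to $\mu$ distinct nonzero points $w_1,\dots,w_\mu$. Indeed, on a branch of degree $d$ over the $z$-line, each of the equations $t'=\e$ and $t/z=\e$ has $d(\alpha-1)$ solutions. Those of the second are simple because $0$ is not a critical value of $u$.
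\item As $c\to c_k$, exactly two points collide. Near the collision, choose a holomorphic coordinate $\zeta$ on $D$ in which $u=c_k+\zeta^2$ on the relevant sheet. For $c$ near $c_k$, the \emph{short arc} $I_k(c)$ is the segment joining $\pm\sqrt{c-c_k}$ in this coordinate.
\end{itemize}

\begin{defn}
Let $c\notin\{c_1,\dots,c_\mu\}$. A \emph{ray system} at $c$ is a collection $r=(r_1,\dots,r_\mu)$ of disjoint smoothly embedded arcs in $\overline D$. Each arc starts at a nonzero point of $Z(c)$, meets $Z(c)$ nowhere else, ends on $\partial D$, and is a radial segment in the region $|z|\ge\eta/2$.
\end{defn}

\begin{prop}\label{prop:rays}
For the curve $\Delta$ and small $\e$, there are embedded paths $\gamma_k$ from $0$ to $c_k$, disjoint except at $0$, and a ray system $r(0)$ at $0$ with the following property. For each $k$ and each $c'\in\gamma_k\setminus\{c_k\}$ close to $c_k$, the system $r(0)$ extends to a smooth family of ray systems $r(c)$ along $\gamma_k$ from $0$ to $c'$ such that
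\begin{itemize}
\item[$(*)$] $I_k(c')$ is disjoint from $r_l(c')$ for $l\ne k$. It meets $r_k(c')$ only at a common endpoint, which the two arcs leave in opposite directions.
\end{itemize}
\end{prop}

\subsection{Proof of Proposition \ref{prop:rays}}
We prove the statement for $\Delta^\varphi$ with $\varphi$ generic, and then rotate back to $\varphi=0$.

\medskip
{\em Step 1: Generic angles.}
Let $t_j$ be a sheet of $\Delta^\varphi$ near the ray $\arg z=\theta$. Put
\[
T_j(s)=e^{-i\theta}t_j(e^{i\theta}s),
\]
a Puiseux series in a variable $s$ near the positive real axis. Say that the sheet is \emph{special at $\theta$} if the leading coefficient of $T_j$ is positive. A branch of degree $d$ and exponent $\alpha$ gives $d(\alpha-1)$ pairs consisting of a direction and a special sheet. So there are $\mu$ special pairs.

Adding $\phi$ to $\varphi_g$ moves the special directions of the class $g$ by $-\phi/(\alpha-1)$ and leaves the others fixed. Two sheets of the class $g$ that are special at the same $\theta$ have the same leading term, so $T_i-T_j=bs^\beta+\cdots$ with $b\neq0$ and $\beta>\alpha$. The change of angle multiplies $b$ by $\exp\bigl(i\phi(\alpha-\beta)/(\alpha-1)\bigr)$. We can therefore fix $\varphi$ such that:
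\begin{itemize}
\item[(G1)] If two distinct sheets $i,k$ are special at the same $\theta$, then $T_i$ and $T_k$ have the same leading term, and the leading coefficient of $T_i-T_k$ is not real.
\end{itemize}
This has the following consequence.
\begin{itemize}
\item[(G2)] If $k$ is special at $\theta$ and $i$ is any other sheet, then the leading coefficient of $T_i-T_k$ is not a positive real number.
\end{itemize}
Indeed, otherwise $T_i=T_k+(T_i-T_k)$ would have positive leading coefficient. Then $i$ would be special, contrary to (G1).

\medskip
{\em Step 2: The arcs.}
We use the letter $k$ both for a special pair and for its sheet. Let $\theta$ be its direction, and write $T_k=as^\alpha+\cdots$ with $a>0$. Put $\sigma=(\e/a)^{1/(\alpha-1)}$ and $z=\sigma e^{i\theta}y$. On this sheet,
\[
u=\e\sigma e^{i\theta}\,U_k(y),\qquad U_k(y)=\frac{T_k(\sigma y)}{\e\sigma}-y .
\]
As $\e\to0$, we have $U_k(y)/y\to U(y)/y$, where $U(y)=y^\alpha-y$. Here and below, the functions are holomorphic in $v=y^{1/N}$ for a fixed $N$, and convergence is uniform on a fixed complex neighborhood of the segment $0\le v\le1$.

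On $[0,1]$, the function $U$ vanishes at both ends and has a single critical point $y_*$. It is nondegenerate, and $C=U(y_*)$ is negative. So $U_k$ has one critical point $y_k$ near $y_*$, with value $C_k\to C$. Different special pairs give different critical points of $u$, and hence we obtain all of them. We label the critical values so that $c_k=\e\sigma e^{i\theta}C_k$, and set $\gamma_k=[0,c_k]$.

The function $1-U_k/C_k$ has a double zero at $y_k$ and no other zero near the segment. So it has a holomorphic square root $q_k$. We choose the sign so that $q_k\to q$, where $q$ increases from $-1$ to $1$ on $[0,1]$. The derivative of $q$ does not vanish on $(0,1]$. Near $v=0$, the function $(U_k/C_k)^{1/N}$ is a local coordinate, converging to one that is real and increasing on the real axis. It follows that there is an embedded arc $A_k$ close to $[0,1]$ along which $q_k$ runs from $-1$ to $1$, and that
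\begin{equation}\label{eq:arg}
\arg y\to0\quad\text{uniformly on }A_k\setminus\{0\}\text{ as }\e\to0 .
\end{equation}
Viewed in $D$, the arc $A_k$ joins $0$ to a nonzero point of $Z(0)$, which we label $w_k$.

For $c\in\gamma_k\setminus\{c_k\}$, let $A_k(c)\subset A_k$ be the subarc on which $u\in[c,c_k]$. Its endpoints lie in $Z(c)$, and it equals $I_k(c)$ for $c$ near $c_k$. We claim that it contains no other point of $Z(c)$.

Suppose that another sheet $i$ has $u=c$ over a nonzero point of $A_k(c)$. At that point the value of $u$ on the sheet $k$ lies in $[c,c_k]$. So $(T_i-T_k)(\sigma y)/C_k$ is a negative real number. By \eqref{eq:arg}, the argument of $(T_i-T_k)(\sigma y)$ tends uniformly to that of the leading coefficient of $T_i-T_k$. Since $C_k\to C<0$, this contradicts (G2) for small $\e$.

\medskip
{\em Step 3: Disjointness.}
We show that distinct paths $\gamma_i,\gamma_k$ meet only at $0$, and that the same holds for $A_i,A_k$. If the directions of the two special pairs differ, this follows from \eqref{eq:arg} and from $\arg c_k\to\theta+\pi$.

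Suppose that the directions agree. By (G1), the two sheets have the same $a$, $\alpha$ and $\sigma$, and $T_i-T_k=bs^\beta+\cdots$ with $\beta>\alpha$ and $b\notin\R$. Put $\kappa=\sigma^{\beta-1}/\e$, a positive number tending to zero. Then
\begin{equation}\label{eq:diff}
\frac{U_i-U_k}{\kappa y}\to by^{\beta-1},\qquad \frac{C_i-C_k}{\kappa}\to by_*^\beta .
\end{equation}
For the second limit, use $y_i-y_k=O(\kappa)$ and $U_k'(y_k)=0$. Since $b\notin\R$, we get $C_i/C_k\notin\R$ for small $\e$. So $\gamma_i\cap\gamma_k=\{0\}$.

From \eqref{eq:diff} we also get
\[
\frac{q_k^2-q_i^2}{\kappa y}=\frac{1}{\kappa y}\left(\frac{U_i}{C_i}-\frac{U_k}{C_k}\right)\to b\,E(y),
\qquad
E(y)=\frac{y_*^\beta\,y^{\beta-1}}{C^2}\left(\frac{U(y_*)}{y_*^\beta}-\frac{U(y)}{y^\beta}\right).
\]
The derivative of $U(y)/y^\beta$ is $y^{-\beta}\bigl((\beta-1)-(\beta-\alpha)y^{\alpha-1}\bigr)$, which is positive on $(0,1]$. Also $E(0)=y_*^\beta/C^2\neq0$. Thus the only zero of $E$ on $[0,1]$ is a simple zero at $y_*$. The same is true of $q$. Dividing by $q_k+q_i$ gives
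\begin{equation}\label{eq:q}
\frac{q_k-q_i}{\kappa y}\to b\,\frac{E(y)}{2q(y)} .
\end{equation}
The left side is holomorphic, so the convergence is uniform near $y_*$ as well, by the maximum principle. The function $E/2q$ is real and nowhere zero on $[0,1]$.

At a nonzero common point of $A_i$ and $A_k$, both $q_i$ and $q_k$ would be real. By \eqref{eq:arg} and \eqref{eq:q}, such points for arbitrarily small $\e$ would force $b\in\R$. Hence $A_i\cap A_k=\{0\}$.

\medskip
{\em Step 4: The rays.}
The arcs $A_k$ form an embedded star with center $0$ and tips $w_1,\dots,w_\mu$. Choose a ray system $r(0)$ in which $r_l$ smoothly continues $A_l$ beyond $w_l$ and meets the star nowhere else.

Fix $k$. For $c\in\gamma_k$ near $0$, prolong $r_k$ along $A_k$ to the nearby endpoint of $A_k(c)$. Perturb the other rays near their initial points so that they start on $Z(c)$. The resulting ray system satisfies $(*)$ with $A_k(c)$ in place of the short arc. By Step 2, the pairs $(Z(c),A_k(c))$ for $c\ne0,c_k$ are related by an ambient isotopy supported in $|z|<\eta/2$. Use it to carry the rays along the rest of $\gamma_k$. Since $A_k(c')=I_k(c')$, the proposition holds for $\Delta^\varphi$.

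\medskip
{\em Step 5: Rotating back.}
Consider the curves $\Delta^{s\varphi}$ for $0\le s\le1$, with $\e$ fixed. By Section \ref{subsec:rays}, the points $c_k$ remain distinct and nonzero, and so do the points $w_l$. Carry the paths $\gamma_k$ from $s=1$ to all $s$ by an isotopy of the $c$-disc that follows the $c_k$ and is the identity near $0$. In the same way, carry $r(0)$ by an isotopy of $D$ that follows the $w_l$ and is the identity near $0$ and on $|z|\ge\eta/2$.

Fix $k$. Choose $c'(s)$ on the path $\gamma_k(s)$, close to its end. Consider the rectangle of pairs $(s,c)$, with $c$ between $0$ and $c'(s)$ on $\gamma_k(s)$. We have ray systems on the sides $s=1$ and $c=0$. They extend to a neighborhood of the side $c=0$, because the rays miss a disc about the origin containing the points of $Z(c)$ that tend to $0$. On the side $c=c'(s)$, carry the ray system from $s=1$ by an ambient isotopy that follows both $Z(c)$ and the short arc. This preserves $(*)$.

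Away from $c=0$, the sets $Z(c)$ form a smooth family of configurations. Three sides of a rectangle are a deformation retract of it, so the isotopy extension theorem extends our family of ray systems over the whole rectangle. Its restriction to the side $s=0$ is the required family for $\Delta$. \qed

\section{Lagrangian discs dual to vanishing cycles}\label{sec:discs}

We now lift the ray systems to Lagrangian discs. From here on $\varphi=0$ and $F=f-\e z$. The critical values of $F$ are $c_1,\dots,c_\mu$.

\subsection{Liouville structures on the fibers}
Choose a Milnor radius $R$ for both $f$ and $f|_{z=0}$. The latter has an isolated critical point by Lemma \ref{lem:generic}. We may assume that at the points of $f^{-1}(0)$ with $|p|\le R$ and $z\ne0$, no nontrivial combination of $d|p|^2$ and $d|z|^2$ with nonnegative coefficients vanishes on the tangent space. Otherwise the curve selection lemma gives an analytic arc of such points tending to the origin. This is impossible, since $|p|^2$ and $|z|^2$ both have positive derivative along such an arc near the origin.

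Take the constants $\eta$, $\delta$ and $\e$ of Section \ref{subsec:rays} small, in this order. Then the critical points of $F$ lie in $|p|<\eta/4$, and by compactness the following hold for $|c|\le\delta$.
\begin{enumerate}
\item[(a)] On $F^{-1}(c)\cap\{\eta/4\le|p|\le R\}$, the form $d|p|^2$ does not vanish. Where $|z|\ge\eta/2$, no nontrivial nonnegative combination of $d|p|^2$ and $d|z|^2$ vanishes.
\item[(b)] For $|z|\le\eta$, the fibers of $z$ on $F^{-1}(c)$ are smooth along the sphere $|p|=R$ and transverse to it.
\end{enumerate}
Put
\[
M_c=F^{-1}(c)\cap\{|p|<R,\ |z|\le\eta\}.
\]
For $c\notin\{c_1,\dots,c_\mu\}$, the set of critical values of $z:M_c\to\overline D$ is $Z(c)$. By Lemma \ref{lem:generic}, there is exactly one critical point over each nonzero point of $Z(c)$, and it is nondegenerate.

Let $h:[0,\eta^2)\to\R$ be convex and nondecreasing, zero on $[0,\eta^2/4]$, and equal to $1/(\eta^2-s)$ plus a constant for $s$ near $\eta^2$. Set
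\[
\psi_1=-\log(R^2-|p|^2),\qquad \psi=\psi_1+h(|z|^2).
\]
Let $\lambda=d^c\psi$, normalized so that $d\lambda$ is the K\"ahler form and the Liouville vector field is $\nabla\psi$. For large $\ell$, put $N_c=M_c\cap\{\psi\le\ell\}$.

\begin{lemma}\label{lem:fibers}
The pairs $(N_c,\lambda)$ for regular values $c$ form a family of Liouville domains. It is deformation equivalent to the usual family of fibers of the Morsification $F$ in a Milnor ball.
\end{lemma}

\begin{proof}
Replace $h$ by a convex nondecreasing function $\tilde h$ on $[0,R^2]$ that agrees with $h$ until its value exceeds $\ell+\log R^2$. This does not change $N_c$. By (a), the strictly plurisubharmonic functions $\psi_1+s\tilde h(|z|^2)$, $0\le s\le1$, have no critical points on $F^{-1}(c)$ outside $|p|<\eta/4$. Their sublevel sets at height $\ell$ therefore give a deformation through Liouville domains. At $s=0$ the domain is the intersection of $F^{-1}(c)$ with a ball, and we can interpolate linearly between the potentials $\psi_1$ and $|p|^2$.
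\end{proof}

Let $p_k$ be the critical point of $F$ with value $c_k$. By the Morse lemma with the parameter $z$, there are holomorphic coordinates $(x',\zeta)$ near $p_k$ in which
\[
F=c_k+\zeta^2+\textstyle\sum_i (x_i')^2,
\]
where $\zeta=\zeta(z)$ is the coordinate of Section \ref{subsec:rays}.

We modify $\psi_1$ near $p_k$ so that the K\"ahler form becomes a multiple of the standard one in these coordinates. To do this, write $\psi_1$ as a pluriharmonic function $H_k$ plus a positive definite Hermitian form plus terms of order three. Then take the regularized maximum with $H_k+b_1(|x'|^2+|\zeta|^2)+b_2$, where $0<b_2\ll b_1\ll1$. This changes nothing on $M_0$ or near $\partial N_c$.

For $c$ near $c_k$, the vanishing cycle in $N_c$ is now the standard sphere
\[
S_k(c)=\{(x',\zeta)\in\sqrt{c-c_k}\cdot\R^n : F=c\}.
\]
Its image under $z$ is the short arc $I_k(c)$. Over each endpoint of $I_k(c)$ it has a single point, which is the critical point of $z|_{M_c}$.

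\subsection{Thimbles over rays}
The K\"ahler forms of $\psi$ and $\psi_1$ differ by a form pulled back from $D$. So they define the same symplectic connection for the map $z$ on $M_c$, and this connection extends over $\overline D$.

\begin{lemma}\label{lem:complete}
Parallel transport for $z:M_c\to\overline D$ is defined along every path in $\overline D\setminus Z(c)$.
\end{lemma}

\begin{proof}
Put $\varrho=R^2-|p|^2$. Near the sphere $\varrho=0$, the Hermitian form of $\psi_1$ is a constant multiple of
\[
\varrho^{-1}\langle\xi,\nu\rangle+\varrho^{-2}\,\partial\varrho(\xi)\,\overline{\partial\varrho(\nu)},
\]
where $\langle\,,\rangle$ is the Euclidean form. By (b), there is a bounded vector $\nu$ tangent to the fiber of $z$ with $\partial\varrho(\nu)=1$. Likewise a unit vector in the base has a bounded lift $\xi_0$ with $\partial\varrho(\xi_0)=0$.

The horizontal lift $\xi$ is the shortest lift for the displayed form, so $|\xi|\le|\xi_0|$ in the Euclidean norm. It is orthogonal to $\nu$, so $|\partial\varrho(\xi)|=\varrho\,|\langle\xi,\nu\rangle|$. Hence $d\psi_1(\xi)$ is bounded, and a horizontal path cannot reach the sphere in finite time.
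\end{proof}

Consequently, each ray $r_l(c)$ of a ray system has a Lefschetz thimble $L_l(c)\subset M_c$. This is a compact Lagrangian disc lying over the ray \cite[Section 16]{S08}. The thimbles of a ray system are disjoint, and they vary smoothly with it.

\begin{lemma}\label{lem:cyl}
Let $r(c)$ be a smooth family of ray systems along a compact path starting at $c=0$. There is a smooth family of compactly supported functions $g_c$ on $M_c$ such that the following hold for large $\ell$.
\begin{enumerate}
\item The form $\lambda-s\,dg_c$ makes $N_c$ a Liouville domain for $0\le s\le1$.
\item Each $L_l(c)\cap N_c$ is a disc on which $\lambda-dg_c$ vanishes.
\end{enumerate}
The function $g_0$ can be chosen to depend only on $r(0)$.
\end{lemma}

\begin{proof}
The rays are radial wherever $h\neq0$, so $d^ch(|z|^2)$ vanishes on the thimbles. Hence $\lambda$ restricts to $d^c\psi_1$ on each thimble, and this form has a primitive that is smooth up to $|z|=\eta$. Extend these primitives to a function $g_c$ on $M_c$ with support away from $|p|=R$. We may choose $g_0$ first and then extend it smoothly in $c$.

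Measure norms with the K\"ahler metric of $\psi$. The derivative of $\psi$ along the Liouville vector field of $\lambda-s\,dg_c$ is at least $|d\psi|\,(|d\psi|-|dg_c|)$. The norm $|dg_c|$ is bounded, because the metric dominates that of $\psi_1$.

On the support of $g_c$, let $\xi$ be the horizontal lift of the unit radial vector, and put $d=\eta-|z|$. As $d\to0$, the number $d\psi(\xi)$ is positive of order $d^{-2}$, while the length of $\xi$ has order $d^{-3/2}$. So $|d\psi|\to\infty$. For large $\ell$, the boundary $\partial N_c$ meets the support of $g_c$ only where $d$ is small. This proves (1).

The same estimate shows that $\psi$ increases along the horizontal lifts of a ray near its outer end. So $L_l(c)\cap N_c$ is a disc, and (2) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dual}}\label{subsec:dual}
Take the paths $\gamma_k$ and the families $r(c)$ of Proposition \ref{prop:rays}. Join $0$ to the circle $|c|=\delta$ by a path disjoint from the $\gamma_k$. After this change of base point and a renumbering, the $\gamma_k$ are a distinguished system of vanishing paths for $F$.

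Apply Lemma \ref{lem:cyl} along each $\gamma_k$, with the same $g_0$ and $\ell$, and put $\lambda_c=\lambda-dg_c$. The Liouville vector field of $\lambda_c$ is tangent to the thimbles. So they extend to disjoint cylindrical discs $\widehat L_l(c)$ in the completion $\widehat N_c$. By Lemmas \ref{lem:fibers} and \ref{lem:cyl}(1), we may identify $\widehat N_0$ with $M$. Set $L_l=\widehat L_l(0)$.

Fix $k$, and let $c'$ be as in Proposition \ref{prop:rays}. By $(*)$, the sphere $S_k(c')$ is disjoint from $L_l(c')$ for $l\ne k$. It meets $L_k(c')$ only in the critical point of $z$ over the common endpoint of $I_k(c')$ and $r_k(c')$.

This intersection is transverse. To see this, consider the Hessian of $z|_{M_{c'}}$ at that point. On nonzero vectors tangent to the thimble, it takes values in the open half-line tangent to $r_k(c')$. On nonzero vectors tangent to the sphere, it takes values in the open half-line tangent to $I_k(c')$. These half-lines are opposite, so the two tangent spaces meet only in zero.

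It remains to transport the sphere to $c=0$ without changing these intersections. Trivialize smoothly the family of pairs $\bigl(\widehat N_c,\bigcup_l\widehat L_l(c)\bigr)$ along $\gamma_k$, respecting the Liouville flows outside a compact set. Define Moser's vector field $X_c$ by
\[
\iota_{X_c}d\lambda_c=-\dot\lambda_c .
\]
It is invariant under the Liouville flow at infinity, and hence complete. It is tangent to the discs, because they are Lagrangian and $\dot\lambda_c$ vanishes on them. Its flow gives exact symplectomorphisms $\Phi_c:\widehat N_0\to\widehat N_c$ with $\Phi_0=\mathrm{id}$ and $\Phi_c(L_l)=\widehat L_l(c)$.

Put $S_k=\Phi_{c'}^{-1}(S_k(c'))$. This sphere has the required intersections with the $L_l$. Finally, the vanishing cycle of $\gamma_k$ is defined by extending $S_k(c')$ to a family of exact Lagrangian spheres in the fibers over $\gamma_k$. Applying $\Phi_c^{-1}$ to that family gives an isotopy from $S_k$ to the vanishing cycle. \qed

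\section{Variation of a disc}\label{sec:var}

We work in the triangulated envelope of $\WF(M)$ and write $\Hom^*$ for wrapped Floer cohomology. For Lagrangians with disjoint boundaries, $HF^*$ denotes ordinary Floer cohomology, which is invariant under compactly supported isotopies.

\subsection{Results that we use}
The first three statements are from \cite{BCCJ}. Write $\gamma_L\in\Hom^0(L,\rho(L))$ for the closed-open image of $\Gamma$, so that $\Var(L)=\mathrm{Cone}(\gamma_L)$.
\begin{enumerate}
\item[(F1)] There is an isomorphism $HF^*_\rho(L,L')\cong\Hom^*(\Var(L)[-1],L')$ \cite[Proposition 5.8]{BCCJ}.
\item[(F2)] If $L$ and $L'$ have disjoint boundaries, there is a long exact sequence
\[
\cdots\to HF^*(\rho(L),L')\to HF^*(L,L')\to HF^*_\rho(L,L')\to HF^{*+1}(\rho(L),L')\to\cdots .
\]
This is shown in the proof of \cite[Theorem 5.9]{BCCJ}: the Reeb chords cancel in the complex defining $HF^*_\rho$, and only the interior intersection points remain.
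\item[(F3)] Let $n=2$ and let $L$ be an arc. Modulo interior intersection points, $\gamma_L$ is the sum $\Gamma_L$ of the two shortest Reeb chords, one at each end of $L$ \cite[Corollary 4.10]{BCCJ}. When there are no interior intersection points, the cone of $\Gamma_L$ is, up to shift, the exact closed curve obtained by joining the two arcs along these chords \cite[Proposition 4.23 and its proof]{BCCJ}.
\item[(F4)] If a framed Lagrangian sphere $S$ meets $L$ transversely in one point of degree zero, that point is the first map in an exact triangle
\[
S\to L\to\tau_S(L)\to S[1].
\]
This is Seidel's triangle \cite[Corollary 17.17]{S08}. It is also the triangle of a surgery cobordism \cite{MW}, and such triangles hold in wrapped Fukaya categories by \cite{Bo}.
\end{enumerate}

\subsection{Discs on which the monodromy is a Dehn twist}

\begin{prop}\label{prop:var}
Let $K\subset M$ be a Lagrangian disc, and let $S$ be a graded framed Lagrangian sphere meeting $K$ transversely in one point $o$. Shift $S$ so that $\Hom^*(S,K)$ lies in degree zero. If $\rho(K)$ is isotopic to $\tau_S(K)$ with compact support, then $\Var(K)\simeq S[1]$. For $n=2$, this holds for a suitable spin structure on $S$.
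\end{prop}

\begin{proof}
Put $T=\tau_S(K)$ and $E=\Var(K)[-1]$. The isotopy identifies $T$ with $\rho(K)$. It respects gradings, since both Lagrangians carry the grading of $K$ at infinity. We have two exact triangles
\begin{equation}\label{eq:triangles}
E\xrightarrow{\,e\,}K\xrightarrow{\,\gamma\,}T\to E[1],
\qquad
S\xrightarrow{\,v\,}K\xrightarrow{\,s\,}T\to S[1].
\end{equation}

{\em Step 1: Displacing $K$ from $T$.}
Identify a neighborhood $\mathcal U$ of $S$ with a disc bundle in $T^*S^{n-1}$, so that $K\cap\mathcal U$ is the fiber over $o$. The Dehn twist is supported in $\mathcal U$. It is the antipodal map on $S$, and it moves a covector $\xi\ne0$ along the normalized geodesic flow for a time $\vartheta(|\xi|)\in[0,\pi]$.

Choose a Hamiltonian $H$ that equals $|\xi|^2/2$ on $\mathcal U$, is linear of positive slope at infinity, and has $o$ as its only critical point on $K$. Let $K^-$ be the image of $K$ under its flow for a small negative time. Let $T^+$ be the image of $T$ under its flow for the opposite time.

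Outside $\mathcal U$ we have $T=K$, so $T$ and $K^-$ are disjoint there. Inside $\mathcal U$, a common point would give a geodesic loop at $o$ of length strictly between $0$ and $2\pi$. On the zero section, $K^-$ passes through $o$ and $T$ through its antipode. Hence
\begin{equation}\label{eq:disjoint}
T\cap K^-=\emptyset,\qquad T^+\cap K=\emptyset .
\end{equation}

{\em Step 2: Morphisms out of $E$.}
In $\WF(M)$ we have $K^-\simeq K$ and $T^+\simeq T$. For small pushoffs of a disc,
\[
HF^*(K,K^-)\cong H^*(K)=\Bbbk[0],\qquad HF^*(T,T^+)\cong H^*(T,\partial T)=\Bbbk[1-n].
\]
Apply (F1) and (F2) with $L=K$, and with $L'=K^-$ or $L'=T^+$. Using \eqref{eq:disjoint}, we obtain
\begin{equation}\label{eq:E}
\Hom^*(E,K)\cong\Bbbk[0],\qquad \Hom^*(E,T)\cong\Bbbk[2-n].
\end{equation}
Here $\Bbbk[-d]$ is one-dimensional in degree $d$. Since $\Hom^*(S,S)\cong H^*(S^{n-1})$, the second triangle in \eqref{eq:triangles} gives
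\begin{equation}\label{eq:S}
\Hom^*(S,K)\cong\Bbbk[0],\qquad \Hom^*(S,T)\cong\Bbbk[2-n].
\end{equation}

{\em Step 3: The case $n\ge3$.}
By \eqref{eq:E} and \eqref{eq:S}, the groups $\Hom^0(E,T)$ and $\Hom^0(S,T)$ vanish. So $s\circ e=0$ and $\gamma\circ v=0$. Hence there are morphisms $a:E\to S$ and $b:S\to E$ with $v\circ a=e$ and $e\circ b=v$. Then $v\circ(a\circ b)=v$. Since $v\ne0$ and $\Hom^0(S,S)=\Bbbk$, we get $a\circ b=\mathrm{id}_S$.

Thus $E\simeq S\oplus E'$ for some $E'$. Comparing \eqref{eq:E} with \eqref{eq:S} shows that $\Hom^*(E',K)=\Hom^*(E',T)=0$. By the first triangle, $\Hom^*(E',E)=0$. As $E'$ is a summand of $E$, it is zero. Therefore $E\simeq S$.

{\em Step 4: The case $n=2$.}
Here we argue as in \cite[Lemma 7.9]{BCCJ}. By (F3), the class $\gamma$ is the sum of the two shortest chords modulo interior intersection points. The continuation map of a compactly supported isotopy preserves this description. By \eqref{eq:disjoint}, there are no interior intersection points when we represent $\rho(K)$ by $T^+$.

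So by (F3), $E$ is a shift of the exact curve obtained by joining $K$ and $T^+$ at both ends, with some spin structure. This curve is isotopic to the core $S$ of the annulus $\mathcal U$, and isotopic exact curves are Hamiltonian isotopic. The shift is zero by \eqref{eq:E} and \eqref{eq:S}.
\end{proof}

\section{Exceptional collections}\label{sec:exc}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}
Let $S_a$ and $L_a$ be as in Theorem \ref{thm:dual}, and put $\tau_a=\tau_{S_a}$. Take the support of $\tau_a$ so close to $S_a$ that it misses $L_b$ for all $b\ne a$. Define
\[
\phi_a=\tau_1\cdots\tau_{a-1},\qquad W_a=\phi_a(S_a).
\]
The collection $(W_\mu,\dots,W_1)$ is obtained from $(S_1,\dots,S_\mu)$ by Hurwitz moves $(S,S')\mapsto(\tau_S(S'),S)$. It is therefore distinguished.

The map $\phi_a$ fixes $L_b$ for $b\ge a$. So $W_a$ meets $L_a$ transversely in one point, and
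\begin{equation}\label{eq:lower}
W_a\cap L_b=\phi_a(S_a\cap L_b)=\emptyset\qquad(b>a).
\end{equation}
Since $\rho$ is isotopic to $\tau_1\cdots\tau_\mu$ with compact support, $\rho(L_a)$ is isotopic to
\[
\phi_a\tau_a(L_a)=\phi_a\tau_a\phi_a^{-1}(L_a)=\tau_{W_a}(L_a).
\]
For $b<a$, the twists $\tau_{b+1},\dots,\tau_{a-1}$ fix $L_b$. So $\phi_b\tau_b(L_b)=\phi_a(L_b)$, and hence
\begin{equation}\label{eq:upper}
W_a\cap\phi_b\tau_b(L_b)=\phi_a(S_a\cap L_b)=\emptyset\qquad(b<a).
\end{equation}

Now reverse the order: put $V_i=W_{\mu+1-i}$ and $K_i=L_{\mu+1-i}$. Proposition \ref{prop:var} gives $\Var(K_i)\simeq V_i[1]$, which is (1).

By (F1), we have $HF^*_\rho(K_i,K_j)\cong\Hom^*(V_i,K_j)$. This group vanishes for $i>j$ by \eqref{eq:lower}, and it is $\Bbbk[0]$ for $i=j$. For $i<j$, equation \eqref{eq:upper} gives $\Hom^*(V_i,\rho(K_j))=0$. The triangle $V_j\to K_j\to\rho(K_j)\to V_j[1]$ then shows that $\Hom^*(V_i,K_j)\cong HF^*(V_i,V_j)$. This proves (2).

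For (3), choose orientations with $K_j\bullet V_j=1$. The condition $K_j\cap V_i=\emptyset$ for $j<i$ is \eqref{eq:lower}. The Picard--Lefschetz formula gives
\[
[\rho(K_j)]=[K_j]+(-1)^{n(n-1)/2}[V_j].
\]
For $j>i$ we have $\rho(K_j)\bullet V_i=0$ by \eqref{eq:upper}. This is the remaining condition of Definition \ref{defn:exc}. \qed

\begin{example}
For the $A_\mu$ singularity $x_1^2+\dots+x_{n-1}^2+z^{\mu+1}$, the curve $\Delta$ is $t=z^{\mu+1}$, and the points $w_l$ are the $\mu$-th roots of $\e$. The arcs $A_l$ are the segments $[0,w_l]$, and the rays may be taken to be their radial continuations. When $n=2$, the Milnor fiber is the double cover of $D$ branched at $0,w_1,\dots,w_\mu$. Up to isotopy, $S_l$ is the preimage of $A_l$ and $L_l$ is the preimage of $r_l$.
\end{example}

\subsection{Divides of positive depth}
Let $n=2$. An A'Campo divide of $f$ gives a distinguished collection with one vanishing cycle for each bounded negative region, each double point and each bounded positive region, in this order \cite{AC}, \cite[Section 7.1]{BCCJ}. Cycles of the same type are disjoint, and no two cycles form a bigon.

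We use the following feature of A'Campo's model of $M$. Consider an edge of the divide that separates two bounded regions. Their cycles $V^-$ and $V^+$ both run along the strip of $M$ over this edge and cross once in its middle. At each end of the strip they cross the cycle $V^0$ of a double point. So each half of the edge gives an embedded triangle in $M$ with sides on $V^-$, $V^0$ and $V^+$.

\begin{prop}\label{prop:divide}
Suppose that a divide of $f$ has a bounded negative region such that all regions sharing an edge with it are bounded. Let $(V_1,\dots,V_\mu)$ be A'Campo's collection. Then there is no exceptional collection of properly embedded arcs $(K_1,\dots,K_\mu)$ with $\Var(K_j)\simeq V_j[1]$ for all $j$.
\end{prop}

\begin{proof}
Suppose that there is one, and let $V_i$ be the cycle of the given region. By (F1), the group $HF^*(V_j,K_i)\cong HF^*_\rho(K_j,K_i)$ vanishes for $j>i$ and is one-dimensional for $j=i$. For $j<i$, it is isomorphic to $HF^*(V_j,V_i)$ by \cite[Corollary 6.3]{BCCJ}. This group also vanishes, because $V_j$ and $V_i$ then both belong to negative regions.

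The rank of the Floer cohomology of an arc and an exact simple closed curve is their geometric intersection number. By removing innermost bigons, we can therefore isotope $K_i$ so that it crosses $V_i$ once and misses all other cycles in A'Campo's model.

By hypothesis, every segment of $V_i$ between consecutive intersections with other cycles is a side of one of the triangles described above. So $K_i$ enters such a triangle and never leaves it. This is impossible, since both ends of $K_i$ lie on $\partial M$.
\end{proof}

\begin{example}\label{ex:W12}
Let $C_d$ be the Chebyshev polynomial of degree $d$. After rescaling, the curve $C_5(y)=C_4(x)$ is a divide of $y^5-x^4$. The critical points of $C_5(y)-C_4(x)$ form the grid
\[
\bigl(\cos(a\pi/4),\ \cos(b\pi/5)\bigr),\qquad 1\le a\le3,\quad 1\le b\le4,
\]
with critical values $(-1)^b-(-1)^a$. The point $(a,b)=(2,3)$ is a minimum. The four regions sharing an edge with its region contain the maxima with $a\in\{1,3\}$ and $b\in\{2,4\}$, and they are bounded. So Proposition \ref{prop:divide} applies. By Theorem \ref{thm:main}, the same singularity does have an exceptional collection of twelve disjoint arcs, whose variations form a different distinguished collection.
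\end{example}

\providecommand{\AI}{A_\infty}
\end{document}
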